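\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Kbb}{\mathbb{K}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\mfr}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\nil}{nil}
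\DeclareMathOperator{\filt}{filt}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sg}{sg}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{Homological embeddings for preprojective algebras of arbitrary quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the preprojective algebra of any finite quiver. We classify the fully faithful exact functors $\md(B)\ra\md(A)$, with $B$ finite dimensional, that preserve $\Ext^1$. Each of them arises from a Dynkin subquiver by reflection functors, which leads to a parametrisation inside the crystal $B(\infty)$. For extended Dynkin quivers we give a closed parametrisation by finite and affine Weyl groups. We also show that such a functor preserves all Ext-groups as soon as it preserves $\Ext^2$, and we determine when this happens.
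\end{abstract}
\maketitle

\section{Introduction}

A fully faithful exact functor $\md(B)\ra\md(A)$ is called weakly homological if it preserves $\Ext^1$, and homological if it preserves all Ext-groups. For the preprojective algebra $A$ of a Dynkin quiver, Marks \cite{M} classified both kinds of embeddings, building on \cite{Mi} and \cite{MS}. The weakly homological ones are indexed by the Weyl group, and $B$ is always Morita equivalent to a product of preprojective algebras of Dynkin type. The aim of this article is to remove the assumption on the quiver.

The argument in \cite{M} uses that $\md(A)$ has only finitely many torsion classes, which fails for every other quiver. In general, the simplest case $B=\Kbb$ amounts to the study of bricks without self-extensions. Dana, Speyer and Thomas \cite{DST} proved that each such brick comes from a simple module by reflection functors, and they showed that not all of these bricks are accounted for by the shards of the Coxeter arrangement. We prove that all simple $B$-modules can be made simple over $A$ simultaneously, whatever $B$ is.\\

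\noindent\textbf{Theorem A} (Theorems \ref{reduction} and \ref{crystal})

\noindent\textit{Let $A=A_Q$ be the preprojective algebra of a finite connected quiver. Up to equivalence, every weakly homological embedding $\md(B)\ra\md(A)$ is the inclusion $\md(A_{Q_J})\ra\md(A)$ for a full Dynkin subquiver $Q_J$, followed by reflection functors. In particular, $B$ is Morita equivalent to $A_{Q_J}$. Moreover, there is a bijection between
\begin{enumerate}
\item equivalence classes of weakly homological embeddings $\md(B)\ra\md(A)$;
\item subsets of the crystal $B(\infty)$ obtained by Saito reflections from the sets $\{\tilde f_jb_0\mid j\in J\}$ with $Q_J$ Dynkin.
\end{enumerate}}

\medskip
Here loops are allowed, the characteristic is arbitrary and Dynkin quivers may be disconnected. The parametrisation is combinatorial but recursive, and for wild quivers we do not have a closed form. For extended Dynkin quivers we do. If $L$ is a set of vertices of a Dynkin diagram $\Delta$, let $\partial L$ be the set of vertices outside $L$ that have a neighbour in $L$.\\

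\noindent\textbf{Theorem B} (Theorem \ref{affine})

\noindent\textit{Let $A$ be the preprojective algebra of extended Dynkin type $\widetilde\Delta$. There is a bijection between
\begin{enumerate}
\item equivalence classes of weakly homological embeddings $\md(B)\ra\md(A)$;
\item triples $(L,u,(w_c))$, where $L\subseteq\Delta$, $u\in W_\Delta/W_I$ for $I=\Delta\setminus\partial L$, and, for each connected component $c$ of $I$, $w_c$ is an element of the affine Weyl group of type $\widetilde c$, with $w_c\neq1$ if $c\subseteq L$.
\end{enumerate}}

\medskip
The triples with $L=\emptyset$ form the affine Weyl group and are the direct analogue of the list in \cite{M}. The other triples include embeddings that no stability condition detects (Example \ref{mixed}).

The shape of Theorem B has precedents. Barkley and Speyer \cite{BS} parametrised the biclosed sets of affine root systems by similar data. In type $\widetilde{\mathsf A}$, Barkley \cite{Ba1,Ba2} described their canonical join representations and related them to torsion classes. Shimpi \cite{Sh} classified torsion classes and bricks for affine preprojective algebras by geometric methods. Our Proposition \ref{trichotomy} is a version of one of his main results, for which we give a short proof valid in every characteristic. What Theorem B adds is the determination, in all affine types, of the data that correspond to embeddings.

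The classification of homological embeddings extends as well. Here we can also drop the finiteness assumption on $B$ and weaken the assumption on Ext-groups.\\

\noindent\textbf{Theorem C} (Proposition \ref{local} and Theorem \ref{homological})

\noindent\textit{Let $A=A_Q$ for a finite connected quiver $Q$, and let $\Wcal\neq0$ be a wide subcategory of $\md(A)$ with finitely many simple objects. Then $\Wcal$ is equivalent to the category of nilpotent modules over a preprojective algebra $A_{Q'}$. If the inclusion of $\Wcal$ preserves $\Ext^2$, it preserves all Ext-groups. For non-Dynkin $Q$, this happens if and only if no connected component of $Q'$ is Dynkin.}\\

Notation is collected in Section 2. In Section 3, we translate the problem into one about semibricks. Theorem A is proved in Section 4 and Theorem B in Section 5. Section 6 completes the proof of Theorem C.

\section{Notation}

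We work over an algebraically closed field $\Kbb$, and functors are $\Kbb$-linear. Let $Q$ be a finite connected quiver with double $\overline Q$. Put $\sg(a)=1$, $\sg(a^*)=-1$ and $a^{**}=a$ for $a\in Q_1$. The \textbf{preprojective algebra} $A=A_Q$ is $\Kbb\overline Q$ modulo the relation $\sum_{a\in\overline Q_1}\sg(a)aa^*$. We write $\md(A)$ for the category of finite dimensional left modules, $S_i$ for the simple module at the vertex $i$, and $\nil(A)$ for the category of modules filtered by the $S_i$. The full subquiver on $J\subseteq Q_0$ is $Q_J$.

The lattice $\Zbb^{Q_0}$ has basis $(\alpha_i)$ and the symmetric form $(\alpha_i,\alpha_j)=2\delta_{ij}-\#\{i\ra j\text{ in }\overline Q\}$. The sum of the coordinates of a vector is its height $\hgt$. The reflections $s_k$ at the loop-free vertices generate the Weyl group $W$, with real roots $\Phi=\Phi^+\sqcup-\Phi^+$. Forms are evaluated on a module $M$ through its dimension vector $[M]$. Writing $\hom$ and $\ext$ for dimensions, \cite[Lemma 1]{CB} states that
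\begin{equation}\label{CB}
(M,N)=\hom(M,N)+\hom(N,M)-\ext^1(M,N).
\end{equation}
A quiver is \textbf{Dynkin} if it is a possibly empty disjoint union of quivers of type ADE. Equivalently, its form is positive definite, or its preprojective algebra is finite dimensional. If $Q$ is connected and not Dynkin, then $A$ is 2-Calabi--Yau \cite{CBK}. In particular, for $M,N\in\md(A)$ and $D=\Hom_\Kbb(-,\Kbb)$ we have, naturally,
\begin{equation}\label{CY}
\Ext^2_A(M,N)\cong D\Hom_A(N,M),\qquad \Ext^{>2}_A(M,N)=0,\qquad \Hom_A(M,A)=0.
\end{equation}

A \textbf{brick} is a module with endomorphism ring $\Kbb$. It is \textbf{real} if it has no self-extensions. A \textbf{semibrick} is a finite set $X$ of pairwise Hom-orthogonal bricks, and it is real if all its members are. A subcategory closed under kernels, cokernels and extensions is \textbf{wide}. By \cite{R}, taking the extension closure $\filt(X)$ is a bijection from semibricks to wide subcategories with finitely many simple objects.

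Given a real linear form $\theta$ on $\Zbb^{Q_0}$, a module $M$ is \textbf{$\theta$-semistable} if $\theta(M)=0$ and $\theta\le0$ on all submodules of $M$. These modules form a wide subcategory, whose simple objects are called \textbf{$\theta$-stable}.

\section{Homological embeddings and semibricks}

We use the terminology of \cite{M} and \cite{P}.

\begin{definition}
Let $B$ be a finite dimensional algebra. A fully faithful exact functor $\md(B)\ra\md(A)$ is a \textbf{weakly homological embedding} if it is bijective on $\Ext^1$, and a \textbf{homological embedding} if it is bijective on every $\Ext^i$. Two embeddings are \textbf{equivalent} if they have the same essential image.
\end{definition}

Thus we have to classify the wide subcategories of $\md(A)$ that are equivalent to some $\md(B)$. For a semibrick $X$, let $Q_X$ be a quiver with vertex set $X$ whose double has $\ext^1(Y,Z)$ arrows from $Y$ to $Z$. By \eqref{CB}, such a quiver exists, and its form is the Gram matrix of the dimension vectors of $X$. We call $X$ \textbf{Dynkin} if $Q_X$ is.

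In characteristic zero, statements like the next one follow from formality in 2-Calabi--Yau categories (see \cite{BGV} and \cite{Da}). We give a direct proof that works in general.

\begin{proposition}\label{local}
For every semibrick $X$ there is an equivalence $\nil(A_{Q_X})\ra\filt(X)$.
\end{proposition}

\begin{proof}
Let $X=\{X_1,\dots,X_r\}$ and $Q'=Q_X$. Put
$$C^0_{lj}=C^2_{lj}=\bigoplus_{i\in Q_0}\Hom_\Kbb((X_j)_i,(X_l)_i),\qquad C^1_{lj}=\bigoplus_{a\in\overline Q_1}\Hom_\Kbb((X_j)_{s(a)},(X_l)_{t(a)})$$
and $C^p=\bigoplus C^p_{lj}$. For $y,z\in C^1$ let $y\cdot z=\sum_a\sg(a)y_az_{a^*}\in C^2$ and $\langle y,z\rangle=\tr(y\cdot z)$. This form is alternating and non-degenerate, and it pairs $C^1_{lj}$ with $C^1_{jl}$. Let $x\in C^1$ be the structure maps of $\bigoplus X_j$, and put $d^0f=(x_af-fx_a)_a$ and $d^1y=x\cdot y+y\cdot x$. The $(l,j)$-parts of $\ker d^0$ and $\ker d^1/\im d^0$ are $\Hom_A(X_j,X_l)$ and $\Ext^1_A(X_j,X_l)$. From $\tr(f\,d^1y)=-\langle d^0f,y\rangle$ we get
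$$\ker d^1=(\im d^0)^\perp,\qquad \im d^1=\{z\in C^2\mid \tr z_{jj}=0\text{ for all }j\}.$$
Choose a bigraded complement $V$ of $\im d^0$ in $\ker d^1$, and a bigraded Lagrangian complement $U$ of the Lagrangian subspace $\im d^0$ of $V^\perp$. Then $\langle U,V\oplus U\rangle=0$, and $d^1:U\ra\im d^1$ is bijective. The space $V$ has a basis $v_b\in V_{t(b)s(b)}$, indexed by the arrows of $\overline{Q'}$, with $\langle v_b,v_{b^*}\rangle=\sg(b)$ and all other pairings zero.

Let $E$ be the completed path algebra of $\overline{Q'}$, with arrow ideal $\mfr$. Extend all operations to the spaces $\bigoplus C^p_{lj}\otimes e_lEe_j$, and fix a bigraded projection $\pi:C^2\ra\im d^1$. Successive approximation gives an element $u$ with coefficients in $U\otimes\mfr^2$ such that $y=\sum_bv_b\otimes b+u$ satisfies $d^1u+\pi(y\cdot y)=0$. Then
$$(x+y)\cdot(x+y)=(1-\pi)(y\cdot y).$$
An element in the image of $1-\pi$ is determined by the traces of its $(j,j)$-parts. Since $\langle U,V\oplus U\rangle=0$, the $j$-th trace here is $\sum_{t(b)=j}\sg(b)bb^*$, which is the preprojective relation of $Q'$ at $j$. Hence, for $N\in\nil(A_{Q'})$, the element $x+y$ defines an $A$-module structure on $G(N)=\bigoplus X_j\otimes N_j$.

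The functor $G$ is exact and sends $S_j$ to $X_j$. It sends the extension given by an arrow $b$ to the class of $v_b$, so it is bijective on $\Hom$ and $\Ext^1$ between simple modules. By induction on length and the five lemma, $G$ is fully faithful and injective on $\Ext^1$. As $G$ preserves the bilinear forms, \eqref{CB} shows that it is bijective on $\Ext^1$. Its essential image is therefore $\filt(X)$.
\end{proof}

The Loewy lengths in $\nil(A_{Q'})$ are bounded only if the graded algebra $A_{Q'}$ is finite dimensional. We obtain the following reformulation.

\begin{corollary}\label{translation}
Taking the images of the simple $B$-modules is a bijection between equivalence classes of weakly homological embeddings $\md(B)\ra\md(A)$ and Dynkin semibricks.
\end{corollary}

\section{Weakly homological embeddings for arbitrary quivers}

We recall the reflection functors of \cite[Section 2]{BK}. Let $k$ be a loop-free vertex. The arrows at $k$ give maps
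$$\widetilde M\xrightarrow{\ \mathrm{in}\ }M_k\xrightarrow{\ \mathrm{out}\ }\widetilde M,\qquad \widetilde M=\bigoplus_{t(a)=k}M_{s(a)},\qquad \mathrm{in}\circ\mathrm{out}=0.$$
The modules $\Sigma_kM$ and $\Sigma_k^*M$ arise by replacing $M_k$ with $\ker(\mathrm{in})$ and $\operatorname{coker}(\mathrm{out})$, respectively, keeping $\mathrm{out}\circ\mathrm{in}$ unchanged. This gives mutually inverse exact equivalences
$$\Sigma_k:\{M\mid\Hom_A(M,S_k)=0\}\rightleftarrows\{M\mid\Hom_A(S_k,M)=0\}:\Sigma_k^*,$$
which act by $s_k$ on dimension vectors. We only apply the functors on these subcategories. There are natural maps $\Sigma_k^*M\ra M\ra\Sigma_kM$ that are bijective at all vertices other than $k$, so composition factors other than $S_k$ do not change. The $\Kbb$-duality of $\md(A)$ interchanges $\Sigma_k$ and $\Sigma_k^*$.

If $\Sigma_k$ or $\Sigma_k^*$ applies to all members of a semibrick $X$, we call the result a \textbf{reflection} of $X$. By \eqref{CB}, it is a semibrick with the same quiver. Parts (2) and (3) below are variants of known facts on stability (compare \cite{DST} and \cite{SY}).

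\begin{lemma}\label{reflect}
Let $k$ be a loop-free vertex and $\theta$ a linear form.
\begin{enumerate}
\item If a semibrick $X$ does not contain $S_k$, then $\Sigma_kX$ or $\Sigma_k^*X$ is defined.
\item Suppose that $\theta(\alpha_k)\ge0$, that $\Hom_A(S_k,M)=0$ and that $\theta\le0$ on all submodules of $M$. Then $\theta s_k\le0$ on all submodules of $\Sigma_k^*M$. The dual statement holds for $\Sigma_k$.
\item If $\gamma\in\Phi^+$ and $\theta(\gamma)=0$, there is a $\theta$-semistable real brick of dimension $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise there is a non-zero map $Y\ra S_k\ra Z$ with $Y,Z\in X$. It is invertible, so $Y\cong S_k$.

(2) Let $N'\subseteq\Sigma_k^*M$ be a submodule, with associated subspace $\widetilde N\subseteq\widetilde M$. Put $N_i=N'_i$ for $i\ne k$ and $N_k=\mathrm{out}^{-1}(\widetilde N)$. As $\widetilde N$ is stable under $\mathrm{out}\circ\mathrm{in}$, this is a submodule of $M$. The space $N_k$ is isomorphic to the kernel of $\widetilde N\ra N'_k$, so $\dim N_k\ge\dim\widetilde N-\dim N'_k$. Hence $\theta(s_k[N'])\le\theta(N)\le0$.

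(3) We use induction on the height, the case of simple roots being clear. Choose $k$ with $\hgt(s_k\gamma)<\hgt(\gamma)$, and a $\theta s_k$-semistable real brick $Z$ of dimension $s_k\gamma$. Then $Z\not\cong S_k$. If $\theta s_k(\alpha_k)>0$, then $\Hom_A(S_k,Z)=0$. If $\theta s_k(\alpha_k)<0$, then $\Hom_A(Z,S_k)=0$. In the remaining case one of the two spaces vanishes by (1). Now apply (2).
\end{proof}

The next theorem is the main step. For semibricks with one member it is due to \cite{DST}. The moves in the proof are modelled on the elementary conjugations between parabolic subgroups of a Coxeter group (see \cite{BH}).

\begin{theorem}\label{reduction}
A semibrick is Dynkin if and only if it is obtained by a sequence of reflections from $\{S_j\mid j\in J\}$ for some $J\subseteq Q_0$ with $Q_J$ Dynkin.
\end{theorem}

\begin{proof}
Reflections preserve the quiver, so one direction is clear. Let $X$ be Dynkin. Its members are real bricks. A real brick $Y$ satisfies $(Y,Y)=2$, so $(Y,\alpha_k)>0$ for some $k$. This vertex is loop-free, because a vertex with a loop pairs non-positively with every dimension vector. Unless $Y=S_k$, Lemma \ref{reflect}(1) gives a reflection of $Y$ of smaller dimension. Thus $Y$ can be reflected to some $S_i$, and in particular it is nilpotent.

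Now suppose that $X$ contains the modules $S_j$, $j\in J$, and a further member $Y$. It suffices to find reflections of $X$ after which each of these $|J|+1$ members is of the form $S_i$. Their Gram matrix is a Cartan matrix of finite type, whose inverse has non-negative entries. So there is a non-negative integral combination $\omega$ of their dimension vectors with
$$(\omega,\omega)>0\qquad\text{and}\qquad(\omega,\alpha_j)=0\text{ for }j\in J.$$
Every other member $Z$ of $X$ satisfies $(\omega,Z)\le0$. Whenever we reflect $X$ at $k$, we replace $\omega$ by $s_k\omega$. It remains the same combination of dimension vectors, so its coordinates stay non-negative. We use induction on $\hgt(\omega)$.

Choose $i$ with $(\omega,\alpha_i)>0$. Then $i$ is loop-free and $i\notin J$. If $S_i\in X$, then $Y=S_i$ and we are done. Otherwise, by Lemma \ref{reflect}(1) and duality, we may assume $\Hom_A(S_i,X)=0$. Put $I=J\cup\{i\}$ and define
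$$\theta(\alpha_k)=(\omega,\alpha_k)\ \text{ for }k\in I,\qquad \theta(\alpha_k)=-C\ \text{ for }k\notin I.$$
Let $Z$ be a member of $X$ other than the $S_j$, $j\in J$. It is nilpotent and has no submodule $S_k$ with $k\in I$, so no non-zero submodule of $Z$ is supported in $I$. For large $C$ we therefore have
\begin{equation}\label{inv}
\theta\le0\text{ on all submodules of members of }X,\qquad \theta=(\omega,-)\text{ on }\Zbb^I.
\end{equation}
As long as some $k\in I$ has $\theta(\alpha_k)>0$, the semibrick $\Sigma_k^*X$ is defined, and we replace $(X,\theta,\omega)$ by $(\Sigma_k^*X,\theta s_k,s_k\omega)$. By Lemma \ref{reflect}(2), this preserves \eqref{inv}. Each step lowers $\hgt(\omega)$, so the process stops, after at least one step.

Let $w$ be the product of the simple reflections used, and let $\theta'=\theta w^{-1}$ be the final form, where $\theta$ is the initial one. Then $\theta'(\alpha_k)\le0$ for $k\in I$. The set $J'=\{k\in I\mid\theta'(\alpha_k)=0\}$ is a proper subset of $I$, because $\theta'$ is non-zero on $\Zbb^I$. At each step, a positive root in the kernel of the current form differs from $\alpha_k$, so it stays positive under $s_k$. The same holds when the steps are reversed. Hence $w\alpha_j\in\mathbb N^{J'}$ for $j\in J$, and $w^{-1}\alpha_j\in\mathbb N^J$ for $j\in J'$. A non-negative integral matrix with a non-negative integral inverse is a permutation matrix. So the modules $S_j$, $j\in J$, have been transformed into the modules $S_j$, $j\in J'$. We are in the initial situation again, with $\omega$ of smaller height.
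\end{proof}

Since $\filt(S_j\mid j\in J)=\md(A_{Q_J})$, this proves the first half of Theorem A. It also shows that Dynkin semibricks are supported on the full subquiver $Q^\circ$ of loop-free vertices.

Let $B(\infty)$ be the crystal associated with $Q^\circ$. We denote its element of weight zero by $b_0$, and its two crystal structures by $(\varepsilon_k,\tilde e_k,\tilde f_k)$ and $(\varepsilon^*_k,\tilde e^*_k,\tilde f^*_k)$. The \textbf{Saito reflection} \cite{Sa} is the bijection
$$\sigma_k:\{b\mid\varepsilon_k(b)=0\}\ra\{b\mid\varepsilon_k^*(b)=0\},\qquad \sigma_k(b)=\tilde f_k^{\,m}(\tilde e_k^*)^{\max}b,$$
where $m$ is determined by $\operatorname{wt}\sigma_k(b)=s_k\operatorname{wt}b$. Call a subset of $B(\infty)$ \textbf{admissible} if it is obtained from some $\{\tilde f_jb_0\mid j\in J\}$, with $Q_J$ Dynkin, by repeatedly applying a map $\sigma_k^{\pm1}$ that is defined on all elements of the set.

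\begin{theorem}\label{crystal}
There is a bijection between
\begin{enumerate}
\item equivalence classes of weakly homological embeddings $\md(B)\ra\md(A)$;
\item admissible subsets of $B(\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite{KS} (see also \cite[Section 4]{BKT}), the elements $b\in B(\infty)$ of weight $-d$ index the irreducible components $\Lambda_b$ of the variety of nilpotent $A_{Q^\circ}$-modules of dimension $d$. For general $M\in\Lambda_b$, we have $\varepsilon_k(b)=\hom(M,S_k)$ and $\varepsilon_k^*(b)=\hom(S_k,M)$. Removing the $S_k$-part of the top of $M$ gives a general module for $\tilde e_k^{\max}b$, and removing the $S_k$-part of the socle gives one for $(\tilde e_k^*)^{\max}b$.

A real brick $M$ has an open orbit. The closure of this orbit is a component $\Lambda_{b(M)}$, and $b(M)$ determines $M$. Clearly $b(S_j)=\tilde f_jb_0$. The functor $\Sigma_k$ applies to $M$ exactly when $\sigma_k$ applies to $b(M)$, and likewise for the inverses. In that case the image of $M\ra\Sigma_kM$ arises both by removing the $S_k$-socle of $M$ and by removing the $S_k$-top of $\Sigma_kM$. Hence $(\tilde e_k^*)^{\max}b(M)=\tilde e_k^{\max}b(\Sigma_kM)$, and so $b(\Sigma_kM)=\sigma_kb(M)$, as in \cite[Section 5.2]{BK}. The claim follows from Corollary \ref{translation} and Theorem \ref{reduction}.
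\end{proof}

\begin{remark}
The proof of Theorem \ref{reduction} only consults dimension vectors and the vanishing of $\varepsilon_k$ and $\varepsilon_k^*$. It therefore gives a terminating test for admissibility. It also shows that the dimension vectors of a Dynkin semibrick are the simple roots of a finite parabolic subgroup of $W$.
\end{remark}

\section{Weakly homological embeddings in affine type}

In this section, $Q$ is an extended Dynkin quiver without loops, with minimal imaginary root $\delta$, and we work in $\Acal=\nil(A)$. Let $\Delta$ be the Dynkin diagram obtained by deleting an extending vertex. For $I\subseteq\Delta$, let $\Phi_I$ and $W_I$ be the corresponding finite root system and Weyl group, so that $\Phi=\Phi_\Delta+\Zbb\delta$. By \eqref{CB}, a brick is either real with dimension vector in $\Phi$, or has dimension vector in $\Zbb\delta$.

Let $\Theta$ be the space of linear forms vanishing on $\delta$. Define $\theta_I\in\Theta$ by $\theta_I(\alpha_s)=0$ for $s\in I$ and $\theta_I(\alpha_s)=1$ for $s\in\Delta\setminus I$. Each element of $\Theta$ has the same signs on $\Phi_\Delta$ as $u\theta_I:=\theta_Iu^{-1}$ for a unique pair consisting of $I\subseteq\Delta$ and $u\in W_\Delta/W_I$. We always represent $u$ by the shortest element of its coset.

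Let $\Dcal$ be the derived category of complexes of $A$-modules with total cohomology in $\Acal$. For a torsion pair $(\Tcal,\Fcal)$ in $\Acal$, let $\Hcal(\Tcal)\subseteq\Dcal$ be the tilted heart of \cite{HRS}, in which $(\Fcal[1],\Tcal)$ is a torsion pair. A linear form $\theta$ \textbf{supports} $\Tcal$ if $\theta\ge0$ on $\Tcal$ and $\theta\le0$ on $\Fcal$, that is, if $\theta\geq0$ on $\Hcal(\Tcal)$. This can be tested on bricks. Indeed, a module in $\Tcal$ that is not a brick is an extension of two smaller modules in $\Tcal$, namely the image and the cokernel of an endomorphism, and dually for $\Fcal$. We write $\Tcal(X)$ for the smallest torsion class containing $X$. Part (3) below is standard (compare \cite{MS}).

\begin{lemma}\label{support}
Let $\Tcal$ be a torsion class and $X$ a semibrick in $\Acal$.
\begin{enumerate}
\item If $\theta\in\Theta$ supports $\Tcal$, so does every $\theta'\in\Theta$ such that $\theta'(\gamma)>0$ implies $\theta(\gamma)>0$ for $\gamma\in\Phi_\Delta$.
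\item If a form $\theta$ supports $\Tcal$ and $\gamma\in\Phi^+$ satisfies $\theta(\gamma)>0$, then $\Tcal$ contains a real brick of dimension $\gamma$.
\item $X$ is the set of simple objects of $\Hcal(\Tcal(X))$ that lie in $\Acal$. If $\Hcal(\Tcal)$ is a length category, its simple objects in $\Acal$ generate the torsion class $\Tcal$.
\item If $X$ is real and $\theta\in\Theta$ supports $\Tcal(X)$, then all members of $X$ are $\theta$-semistable.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows by testing on bricks. For (2), choose $c>0$ with $\theta(\gamma)=c\hgt(\gamma)$ and apply Lemma \ref{reflect}(3) to $\theta-c\hgt$. All non-zero quotients of the resulting brick have $\theta>0$, so none of them lies in $\Fcal$.

(3) Let $Y\in X$ and $M\in\Tcal(X)$. We claim that each non-zero map $f:M\ra Y$ is surjective with kernel in $\Tcal(X)$. The module $M$ has a non-zero submodule $M'$ that is a quotient of a member of $X$. If $f(M')\neq0$, then $f$ splits. Otherwise the claim follows by induction, applied to $M/M'$. So $f$ is an epimorphism in $\Hcal(\Tcal(X))$. Since $\Tcal(X)$ is closed under subobjects in this heart, $Y$ is simple. Any simple object in $\Tcal(X)$ receives a non-zero map from $X$, and thus belongs to $X$. Finally, if $\Hcal(\Tcal)$ is a length category, every non-zero object of $\Tcal$ has a simple subobject, which lies in $\Tcal$. This gives the last assertion.

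(4) It suffices to show $\theta(Y)=0$ for $Y\in X$. Suppose $\theta(Y)>0$. By (2), $\Tcal(X)$ contains a brick $Z$ of dimension $[Y]+\delta$, and $\hom(Y,Z)+\hom(Z,Y)\ge(Y,Z)=2$. As $Y$ is simple in $\Hcal(\Tcal(X))$ and $Z\not\cong Y$ is a brick, one of the two summands is zero. Hence $Y\oplus Y$ is a subobject or a quotient of $Z$ in this heart. This gives the contradiction $\theta(Y)=\theta(Z)\ge2\theta(Y)$.
\end{proof}

Let $t_k$ be the spherical twist of $\Dcal$ along $S_k$. These autoequivalences satisfy the braid relations and induce $s_k$ on the Grothendieck group. Moreover, $t_kS_k=S_k[-1]$, and $t_k$ and $t_k^{-1}$ restrict to $\Sigma_k$ and $\Sigma_k^*$ on the subcategories of Section 4 (see \cite{ST}, \cite{SY} and \cite[Section 5]{BKT}). Thus $t_k\Acal=\Hcal(\add S_k)[-1]$ and $t_k^{-1}\Acal=\Hcal({}^\perp S_k)$, where ${}^\perp S_k=\{M\mid\Hom_A(M,S_k)=0\}$.

If $S_k\in\Tcal$, then $\add S_k\subseteq\Tcal$ and $\Hcal(\Tcal)$ is a tilt of $t_k\Acal$. Otherwise $\Tcal\subseteq{}^\perp S_k$ and $\Hcal(\Tcal)$ is a tilt of $t_k^{-1}\Acal$. We can therefore define a torsion class $s_k\Tcal$ by
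$$\Hcal(s_k\Tcal)=t_k^{-1}\Hcal(\Tcal)\ \text{ if }S_k\in\Tcal,\qquad \Hcal(s_k\Tcal)=t_k\Hcal(\Tcal)\ \text{ if }S_k\notin\Tcal.$$
Exactly one of $\Tcal$ and $s_k\Tcal$ contains $S_k$, and $s_k$ is an involution.

\begin{lemma}\label{signs}
These involutions define an action of $W$ on torsion classes. For each $\Tcal$ there is a set $R(\Tcal)$ with $\Phi=R(\Tcal)\sqcup-R(\Tcal)$ such that $w\alpha_k\in R(\Tcal)$ if and only if $S_k\in w^{-1}\Tcal$. If $\gamma,\gamma'\in R(\Tcal)$ and $(\gamma,\gamma')=-1$, then $\gamma+\gamma'\in R(\Tcal)$.
\end{lemma}

\begin{proof}
Let $i,j$ be joined by exactly one edge, and put $\Acal_{ij}=\filt(S_i,S_j)$. The twists $t_i,t_j$ preserve the complexes with cohomology in $\Acal_{ij}$. So $s_i,s_j$ also act on the six torsion classes of $\Acal_{ij}$, compatibly with $\Tcal\mapsto\Tcal\cap\Acal_{ij}$. Applying $s_i,s_j,s_i$ to $0$ gives successively $\add S_i$, $\gen(\Sigma_jS_i)$ and $\Acal_{ij}$, by means of $t_i,t_j,t_i$. The same holds with $i$ and $j$ interchanged.

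Hence every $\Tcal$ can be moved by $s_i$ and $s_j$ to some $\Tcal_0$ with $\Tcal_0\cap\Acal_{ij}=0$, and the braid relation for the twists gives $s_is_js_i\Tcal_0=s_js_is_j\Tcal_0$. The orbit of $\Tcal_0$ is then a hexagon, on which $(s_is_j)^3=1$. The list also shows that, for $v\in\langle s_i,s_j\rangle$ and $k\in\{i,j\}$, we have $S_k\in v^{-1}\Tcal_0$ if and only if $v\alpha_k$ is negative. Non-adjacent vertices are treated in the same way, with a square in place of the hexagon. So $W$ acts, and on each coset $w\langle s_i,s_j\rangle$ of a finite dihedral subgroup our rule is consistent and selects a positive system of the corresponding rank two root system.

Now consider the arrangement of alcoves. Pairs $(w,k)$ correspond to walls of alcoves, and the cosets above correspond to faces of codimension two. Any two walls in one hyperplane are connected, within that hyperplane, through faces of codimension two. Hence $R(\Tcal)$ is well defined. If $(\gamma,\gamma')=-1$, the two hyperplanes share a face of codimension two, which gives the last claim.
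\end{proof}

Put $\Tcal_w^+=w\cdot0$ and $\Tcal_w^-=w\cdot\Acal$. These classes are pairwise distinct, since $R(\Tcal_w^\pm)=\mp w\Phi^+$. The class $\Tcal_w^\pm$ is supported by $\mp\hgt\circ\,w^{-1}$. Its heart is the image of $\Acal$ under an autoequivalence, and the simple objects have classes $\mp w\alpha_j$. Let $X_w^\pm$ be the set of those simple objects that lie in $\Acal$. By Lemma \ref{support}(3), $\Tcal(X_w^\pm)=\Tcal_w^\pm$. The quiver of the real semibrick $X_w^\pm$ is the full subquiver of $Q$ on $\{j\mid\mp w\alpha_j\in\Phi^+\}$. It is Dynkin except for $X_1^-$.

\begin{proposition}[{compare \cite[Theorem C]{Sh}}]\label{trichotomy}
A torsion class $\Tcal$ that is not of the form $\Tcal^\pm_w$ is supported by a non-zero element of $\Theta$.
\end{proposition}

\begin{proof}
We first find a non-zero $\theta\in\Theta$ with $\theta\ge0$ on $R=R(\Tcal)$. Suppose that $\Delta$ has one vertex. Each $w^{-1}\Tcal$ contains exactly one of the two simple modules, so $R$ contains exactly one of $\gamma$ and $\delta-\gamma$ for each root $\gamma$. Thus $R+\delta=R$, and one of $\pm\theta_\emptyset$ will do.

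Now let $|\Delta|\ge2$. For $\gamma\in\Phi_\Delta$ put $R_\gamma=\{n\in\Zbb\mid\gamma+n\delta\in R\}$. By Lemma \ref{signs}, the set $\{\gamma\mid R_\gamma\ne\emptyset\}$ is closed under addition in $\Phi_\Delta$ and contains $\gamma$ or $-\gamma$ for every $\gamma$. It is therefore of the form $\{\theta\ge0\}$ with $\theta\in\Theta$, by \cite[VI.1.7, Proposition 20]{Bo}. We have to exclude $\theta=0$.

If $\theta=0$, every $R_\gamma$ is a non-empty proper subset of $\Zbb$. Given $\gamma$, choose $n\in R_\gamma$ and $e=\pm1$ with $n-e\notin R_\gamma$, so that $e-n\in R_{-\gamma}$. Let $(\gamma,\gamma')=-1$ and $m\in R_{\gamma'}$. Adding first $\gamma+n\delta$ and then $-\gamma+(e-n)\delta$ to $\gamma'+m\delta$ shows that $m+e\in R_{\gamma'}$. So $R_{\gamma'}$ is a half-line in the direction $e$. It follows that all $R_\gamma$ are half-lines and that non-orthogonal roots have the same direction. Since $\Phi_\Delta$ is irreducible, all directions agree. Thus $R$ contains only finitely many positive roots, or only finitely many negative roots. In the first case, applying $s_k$ with $S_k\in\Tcal$ lowers their number, and we eventually reach a torsion class without simple modules, which is $0$. In the second case we reach $\Acal$ in the same way. Both contradict the assumption.

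It remains to show that any $\theta\in\Theta$ with $\theta\ge0$ on $R(\Tcal)$ supports $\Tcal$. Among all such pairs $(\Tcal,\theta)$, take $M\in\Tcal$ of minimal dimension with $\theta(M)<0$. Then $M$ is a brick, it is real, and $(M,\alpha_k)>0$ for some $k$. If $S_k\notin\Tcal$, then $\Sigma_kM\in s_k\Tcal$ is a smaller counterexample, for the form $\theta s_k$. Let $S_k\in\Tcal$, so that $\theta(\alpha_k)\ge0$. If $S_k$ embeds into $M$, then $M/S_k$ is a smaller counterexample, and otherwise $\Sigma_k^*M\in s_k\Tcal$ is one. Hence $\theta\ge0$ on $\Tcal$. Dually, $\theta\le0$ on $\Fcal$.
\end{proof}

Let $\theta=u\theta_I$. The roots in the kernel of $\theta$ form the orthogonal union of the affine root systems $\widetilde\Phi_c=u\Phi_c+\Zbb\delta$, where $c$ runs through the connected components of $I$. The simple roots of $\widetilde\Phi_c\cap\Phi^+$ are the $u\alpha_s$, $s\in c$, together with $\delta-u\beta_c$, where $\beta_c$ is the highest root of $\Phi_c$. This identifies the Weyl group of $\widetilde\Phi_c$ with the affine Weyl group $\widetilde W_c$ of type $\widetilde c$. Let $\Acal_c$ be the extension closure of the $\theta$-stable modules with dimension vector in $\widetilde\Phi_c$.

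\begin{lemma}\label{blocks}
The categories $\Acal_c$ are direct factors of the category of $\theta$-semistable modules in $\Acal$, and each $\theta$-semistable real brick lies in one of them. Moreover, $\Acal_c\simeq\nil(A_{\widetilde c})$, with the simple objects corresponding to the simple roots of $\widetilde\Phi_c$.
\end{lemma}

\begin{proof}
By \eqref{CB}, non-isomorphic stable modules with orthogonal dimension vectors have no extensions. So the semistable category is the direct sum of the $\Acal_c$ and a category with all dimension vectors in $\Zbb\delta$. This gives the first claim. By Lemma \ref{reflect}(3), every positive root of $\widetilde\Phi_c$ is then a sum of dimension vectors of stable modules in $\Acal_c$. Hence each simple root of $\widetilde\Phi_c$ is the dimension vector of a stable module. Any further stable module $Z$ in $\Acal_c$ would pair non-positively with all these simple roots, so $(Z,Z)\le0$, which is absurd. Now apply Proposition \ref{local}.
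\end{proof}

All results of this section thus apply inside $\Acal_c$. A \textbf{datum} is a tuple $\mathbf d=(I,L,u,(w_c))$, where $I\subseteq\Delta$, $L$ is a union of components of $I$, $u\in W_\Delta/W_I$ and $w_c\in\widetilde W_c$. It defines the real semibrick
$$X_{\mathbf d}=\bigcup_{c\subseteq L}X^-_{w_c}\ \cup\ \bigcup_{c\subseteq I\setminus L}X^+_{w_c},$$
where $X^\pm_{w_c}$ is formed in $\Acal_c$. We call $\mathbf d$ \textbf{reduced} if $I=\Delta\setminus\partial L$, that is, if every vertex outside $I$ has a neighbour in $L$. Note that any $L\subseteq\Delta$ is a union of components of $\Delta\setminus\partial L$.

\begin{theorem}\label{affine}
The map $\mathbf d\mapsto X_{\mathbf d}$ is a bijection from reduced data to real semibricks. It restricts to a bijection between
\begin{enumerate}
\item reduced data with $w_c\ne1$ for all $c\subseteq L$;
\item equivalence classes of weakly homological embeddings $\md(B)\ra\md(A)$.
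\end{enumerate}
\end{theorem}

\begin{proof}
The second assertion follows from the first and Corollary \ref{translation}. Let $X$ be a real semibrick, $\Tcal=\Tcal(X)$ and $\Fcal=\{M\mid\Hom_A(X,M)=0\}$. The following observation will be used repeatedly. If the members of $X$ are semistable for $\theta=u\theta_I$, then $\theta\ge0$ on $\Tcal$. Moreover, $(\Tcal\cap\Acal_c,\Fcal\cap\Acal_c)$ is the torsion pair of $\Acal_c$ generated by $X\cap\Acal_c$, and every real brick in $\Tcal$ with $\theta=0$ lies in some $\Acal_c$.

\emph{Step 1: $X=X_{\mathbf d}$ for a datum such that $u\theta_I$ supports $\Tcal$.} Choose $\theta\in\Theta$ supporting $\Tcal$ and vanishing on as few roots of $\Phi_\Delta$ as possible; it may be zero. By Lemma \ref{support}(1) and (4), we may assume $\theta=u\theta_I$, and the members of $X$ are $\theta$-semistable. Suppose that some $\Tcal\cap\Acal_c$ is not of the form $\Tcal^\pm_{w_c}$. By Proposition \ref{trichotomy}, it is supported by a non-zero form on $\Zbb\widetilde\Phi_c$ vanishing on $\delta$. Extend this form to $\theta'\in\Theta$ vanishing on the other $\widetilde\Phi_{c'}$.

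For small $\epsilon>0$, the form $\theta+\epsilon\theta'$ has the same sign as $\theta$ on all roots with $\theta\neq0$. Real bricks in $\Tcal$ or $\Fcal$ with $\theta=0$ are semistable, so they lie in one of the $\Acal_{c'}$. Testing on bricks, we see that $\theta+\epsilon\theta'$ supports $\Tcal$. It vanishes on fewer roots than $\theta$, a contradiction. So $X\cap\Acal_c=X^\pm_{w_c}$ for all $c$, by Lemma \ref{support}(3).

\emph{Step 2: this datum is reduced.} Suppose that $s\in\Delta\setminus I$ has no neighbour in $L$. By Lemma \ref{support}(1) and (4), the members of $X$ are semistable for $u\theta_{I\cup\{s\}}$. Let $\mathcal B$ be the factor of this semistable category that belongs to the component containing $s$. Then $\Tcal\cap\mathcal B$ is generated by $X\cap\mathcal B$, whose members lie in categories $\Acal_c$ with $c\not\subseteq L$.

For each $c\not\subseteq L$, the class $\Tcal\cap\Acal_c=\Tcal^+_{w_c}$ is supported by a form taking the value $-1$ on $\delta$. These forms have a common extension $\eta'$ with $\eta'(\delta)=-1$. Put $\eta=\theta+\epsilon\eta'$. A quotient of a member of $X\cap\mathcal B$ either has $\theta>0$ or lies in $\Tcal\cap\Acal_c$ for some $c\not\subseteq L$. So, for small $\epsilon>0$, we have $\eta\ge0$ on all these quotients, and hence on $\Tcal\cap\mathcal B$. On the other hand, $\theta$ supports $\Tcal\cap\mathcal B$. By Lemma \ref{support}(2) in $\mathcal B$, this class contains bricks of dimension $u\alpha_s+n\delta$ for all $n\ge1$. As $\eta(\delta)<0$, this is a contradiction.

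\emph{Step 3: uniqueness.} Let $\mathbf d=(I,L,u,(w_c))$ be any reduced datum with $X_{\mathbf d}=X$, and put $\theta=u\theta_I$. Let $\mathbf d'$ be the datum found in Step 1, with form $\theta'$. Consider
$$P=\{\gamma\in\Phi_\Delta\mid\Tcal\text{ contains real bricks of dimension }\gamma+n\delta\text{ for infinitely many }n\}.$$
We have $\theta\ge0$ on $P$. The class $\Tcal\cap\Acal_c$ is supported by a form that is positive on $\delta$ if $c\subseteq L$, and negative on $\delta$ otherwise. Together with Lemma \ref{support}(2) in $\Acal_c$, this gives $P\cap\ker\theta=u\Phi_L$. Hence
$$P\cap-P=u\Phi_L\qquad\text{and}\qquad P\setminus-P\subseteq\{\gamma\mid\theta(\gamma)>0\}.$$
The same holds for $\mathbf d'$. Since $\theta'$ supports $\Tcal$, Lemma \ref{support}(2) shows that the inclusion is an equality for $\mathbf d'$. Thus $\theta'(\gamma)>0$ implies $\theta(\gamma)>0$, so $\theta'=u\theta_{I'}$ with $I'\supseteq I$. Moreover, $u\Phi_L=P\cap-P$ is a union of irreducible components of $u\Phi_{I'}$. So $I'$ does not meet $\partial L$, and $I'=I$ because $\mathbf d$ is reduced. Therefore $\theta'=\theta$. Finally, $X\cap\Acal_c$ determines $\Tcal\cap\Acal_c$, and thereby both the sign and the element $w_c$. Hence $\mathbf d=\mathbf d'$.
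\end{proof}

The algebra $B$ can be read off from the datum. Its Dynkin diagram is the disjoint union of the subdiagrams of the $\widetilde c$ formed by the right descents of $w_c$ for $c\not\subseteq L$, and by the right ascents of $w_c$ for $c\subseteq L$.

\begin{example}\label{mixed}
In Dynkin type, every wide subcategory is the category of semistable modules for some linear form \cite{T}. This fails for weakly homological embeddings already in type $\widetilde{\mathsf A}_3$. Let $\Delta$ be the path $1-2-3$, and take $L=\{1\}$, $I=\{1,3\}$ and $u=1$. Both categories $\Acal_c$ are of type $\widetilde{\mathsf A}_1$. Choose $w_1$ and $w_3$ such that $X^-_{w_1}=\{Y\}$ and $X^+_{w_3}=\{Z\}$ with $[Y]=\alpha_1+\delta$ and $[Z]=\alpha_3+\delta$. We obtain a weakly homological embedding of $\md(\Kbb\times\Kbb)$. The brick $Y$ has a quotient of dimension $\delta$, while $Z$ has a submodule of dimension $\delta$. A form for which both are stable would be positive and negative on $\delta$, so none exists.
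\end{example}

\section{Homological embeddings for arbitrary quivers}

We return to an arbitrary finite connected quiver $Q$. Ext-groups in a wide subcategory are understood in the sense of Yoneda.

\begin{theorem}\label{homological}
Let $X$ be a non-empty semibrick and $\Wcal=\filt(X)$. The following are equivalent.
\begin{enumerate}
\item The maps $\Ext^i_\Wcal(M,N)\ra\Ext^i_A(M,N)$ are bijective for all $i$ and all $M,N\in\Wcal$.
\item They are bijective for $i=2$.
\item One of the following holds:
\begin{enumerate}
\item $Q$ is not Dynkin and no connected component of $Q_X$ is Dynkin;
\item $Q$ is Dynkin and $\Wcal=\md(A)$;
\item $Q$ is of type $\mathsf A_n$ and $\Wcal=\add(P)$ for the indecomposable projective module $P$ at an end vertex.
\end{enumerate}
\end{enumerate}
In particular, if $Q$ is not Dynkin and $B\ne0$ is finite dimensional, then no weakly homological embedding $\md(B)\ra\md(A)$ is bijective on $\Ext^2$.
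\end{theorem}

\begin{proof}
Clearly (1) implies (2). First let $Q$ be Dynkin. The dimension vectors of $X$ are positive and have pairwise non-positive products, so they are linearly independent and $X$ is Dynkin. Thus $\Wcal$ has a projective generator $P$. The stable category of $A$ is 2-Calabi--Yau (see \cite[Section 4]{M}), so $\Ext^2_A(P,P)\cong D\underline{\Hom}_A(P,P)$. If (2) holds, this space vanishes and $P$ is a projective $A$-module. Projective resolutions in $\Wcal$ are then projective resolutions over $A$, and (1) follows. The equivalence of (1) and (3) in this case is \cite[Theorem B]{M}.

Now let $Q$ be non-Dynkin. If $Q_X$ has a Dynkin component, then $\Wcal$ has a non-zero projective object $P$, by Proposition \ref{local}. Since $\Ext^2_A(P,P)\ne0$ by \eqref{CY}, condition (2) fails. So (2) implies (3).

Assume (3). By dimension shifting, (1) follows once every class in $\Ext^i_A(M,N)$, with $i\ge1$ and $M,N\in\Wcal$, is killed by pullback along some epimorphism $p:M'\ra M$ in $\Wcal$. For $i=1$ this holds because $\Wcal$ is closed under extensions, and for $i>2$ the groups vanish. For $i=2$ it suffices, by \eqref{CY}, to find $p$ such that $\Hom_A(N,p)=0$.

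Identify $\Wcal$ with $\nil(A')$ for $A'=A_{Q_X}$. Let $\mfr$ be the arrow ideal of $A'$, and choose $\ell$ with $\mfr^\ell M=\mfr^\ell N=0$. Take an epimorphism $p:M'=(A'/\mfr^{2\ell})^r\ra M$. By \eqref{CY}, applied to the components of $Q_X$, no non-zero element of $A'$ is annihilated by $\mfr$. Since $A'$ is graded by path length, every element of $M'$ annihilated by $\mfr^\ell$ lies in $\mfr^\ell M'$. Hence every map $N\ra M'$ has image in $\mfr^\ell M'\subseteq\ker p$.
\end{proof}

\end{document}
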